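\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\amo}{\mathsf{AtMostOne}}
\newcommand{\amt}{\mathsf{AtMostTwo}}
\newcommand{\amf}{\mathsf{AtMostFour}}
\newcommand{\amk}{\mathsf{AtMost}_k}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\ol}{\overline}

\title{Simpler Proofs for Near-Optimal Encodings\\ of Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main theorems of Krapivin, Przybocki, and
Subercaseaux on CNF encodings of cardinality constraints. First, we obtain a
propagation-complete encoding of $\amo(x_1,\dots,x_n)$ with
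$2n+2\sqrt{2n}+O(\sqrt[3]{n})$ clauses from a single counter: every input
switches on its own set of four points, and at most four points may be on.
Second, we derive their lower bound of $2n+\sqrt{n+1}-2$ clauses from the
set-pairs inequality, which also gives the asymptotically stronger bound
$2n+\sqrt{2n}-7/2$. Finally, we deduce both of their grid compression theorems
for $\amk(x_1,\dots,x_n)$ from one lemma. For $k=o(n)$, this lowers the number
of clauses from $4n+o(n)$ to $3n+o(n)$.
\end{abstract}

\section{Introduction}

Many problems given to SAT solvers limit how many variables in a set can be
true, and these limits must be written in conjunctive normal form (CNF). The
first case is $\amo(x_1,\dots,x_n)$. Forbidding each pair of true variables
takes $\binom n2$ clauses, but auxiliary variables bring the count down to
$O(n)$~\cite{sinz}. Beyond the number of clauses, one cares about the number of
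auxiliary variables and about propagation completeness, which we recall in
Section~\ref{sec-prelim}.

Chen's product encoding~\cite{chen} has $2n+4\sqrt n+O(\sqrt[4]{n})$ clauses,
and he conjectured that it is optimal. Krapivin, Przybocki, and
Subercaseaux~\cite{kps} disproved this with the following theorem. Our first
contribution is a simpler proof of it.

\begin{theorem}[\cite{kps}]\label{thm:amo}
$\amo(x_1,\dots,x_n)$ has a propagation-complete encoding with
$2n+2\sqrt{2n}+O(\sqrt[3]{n})$ clauses and $\sqrt{2n}+O(\sqrt[3]{n})$ auxiliary
variables.
\end{theorem}

The original proof puts the inputs on the edges of a complete multipartite
graph. Each part carries a recursive product encoding, modified to report
whether the part is in use, and the reports feed into an encoding of $\amt$
from~\cite{fg}. Propagation is then followed through these components,
separately for edges inside and outside the two active parts. We keep the top
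layer of $2n$ clauses and replace everything below it by one layer of
implications and one counter. There is no recursion, no reporting gadget, and no
case distinction: the proof rests on the fact that no four-element set contains
another.

On the side of lower bounds, Ku\v{c}era, Savick\'y, and Vorel~\cite{ksv} showed
that propagation-complete encodings need $2n+\sqrt n-O(1)$ clauses.
In~\cite{kps} the propagation hypothesis is removed, and the bound obtained is
$2n+\sqrt{n+1}-2$. Our second contribution is a short proof of a stronger
statement.

\begin{theorem}\label{thm:lower}
For $n\ge8$, any encoding of $\amo(x_1,\dots,x_n)$ has at least
\[
 2n+\max\bigl\{\sqrt{n+1}-2,\ \sqrt{2n}-7/2\bigr\}
\]
clauses.
\end{theorem}

The proof in~\cite{kps} adapts several structural lemmas of~\cite{ksv}, and then
argues separately about graphs of large degree and graphs of large vertex cover
number. We use the same induction, but need none of those lemmas, and one
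set-pairs count replaces the two graph arguments.

Lastly, we consider $\amk(x_1,\dots,x_n)$, which allows up to $k$ true inputs.
Two \emph{grid compression} encodings for it are built and verified separately
in~\cite{kps}. Our third contribution is one formula, with one correctness proof,
that gives both of the following results.

\begin{theorem}\label{thm:three}
For $1\le k\le n$, $\amk(x_1,\dots,x_n)$ has an encoding with
$3n+O(\sqrt[3]{kn^2})$ clauses and $O(\sqrt[3]{kn^2})$ auxiliary variables.
\end{theorem}

\begin{theorem}[\cite{kps}]\label{thm:two}
For $2\le k\le n$, $\amk(x_1,\dots,x_n)$ has an encoding with
$2n+O\bigl(\sqrt{nk^3\log_k^3n}\bigr)$ clauses and
$O\bigl(\sqrt{nk^3\log_k^3n}\bigr)$ auxiliary variables.
\end{theorem}

Theorem~\ref{thm:three} appears in~\cite{kps} with $4n$ in place of $3n$; the
saving comes from leaving out a family of clauses. For Theorem~\ref{thm:two},
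our formula specializes to essentially the original encoding, and the only gain
is that it needs no verification of its own.

\subparagraph*{Proofs.} The theorems are proved in the main text, and the
supporting combinatorial lemmas in the appendix. No result of~\cite{kps}
or~\cite{ksv} is assumed.

\section{Preliminaries}\label{sec-prelim}

The \emph{size} of a CNF formula is its number of clauses, and a \emph{model} is
a satisfying assignment. We write $[n]=\{1,\dots,n\}$.

\begin{definition}[CNF Encoding]
Let $\varphi$ be a CNF formula whose variables are \emph{inputs}
$x_1,\dots,x_n$ and some \emph{auxiliary} variables. It \emph{encodes} a boolean
function $f$ if the assignments to the inputs that extend to models of $\varphi$
are exactly those on which $f$ is true.
\end{definition}

\begin{definition}[Propagation Completeness \cite{ksv}]
An encoding $\varphi$ is \emph{propagation complete} if, whenever $\varphi$ and a
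set of input literals entail an input literal, unit propagation from them derives
that literal or a conflict.
\end{definition}

A formula is a propagation-complete encoding of $\amo$ as soon as
\begin{itemize}
\item[(P1)] every assignment with at most one true input extends to a model, and
\item[(P2)] from $x_i$, unit propagation derives $\ol{x_j}$ for all $j\ne i$.
\end{itemize}
Indeed, such a formula is an encoding. If some assumed literal is positive,
propagation reaches a conflict or determines every input. If all are negative,
then by (P1) they entail no further input literal.

We use two standard counters, both due to Sinz~\cite{sinz}.
Theorem~\ref{thm:amo} needs only the first, which is written out in
Appendix~\ref{app:counter}.

\begin{fact}[Sequential Counter]\label{fact:seq}
$\amf(z_1,\dots,z_N)$ has an encoding with $O(N)$ clauses and auxiliary variables
in which, once four of the $z_u$ are true, unit propagation makes the others
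false.
\end{fact}

\begin{fact}[Parallel Counter]\label{fact:par}
$\amk(z_1,\dots,z_N)$ has an encoding with $O(N)$ clauses and auxiliary
variables, where the implied constant does not depend on $k$.
\end{fact}

\section{\texorpdfstring{Encodings for $\amo$}{Encodings for AtMostOne}}

This section proves Theorems~\ref{thm:amo} and~\ref{thm:lower}. We begin with the
reading of the product encoding that suggests our construction.

\subsection{A third perspective on the product encoding}

In the product encoding, the inputs lie in a grid and each one implies a row
variable and a column variable. In~\cite{kps}, the row and column are viewed as
the ends of an edge. We view them as a \emph{label}, a set of points that the
input switches on. If the labels are distinct and all have size $w$, then to
exclude two true inputs it is enough to allow only $w$ points to be on.

The case $w=2$ is the clique encoding of~\cite{kps}. It has about $\sqrt{2n}$
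points, so the cost of counting them shows up in the second-order term. That
encoding therefore uses a special counter, and gives up propagation completeness.
With $w=4$, we can make do with $O(\sqrt[3]{n})$ points, and an ordinary counter
disappears into the error term.

\subsection{The four-point encoding}\label{sec-four}

To spend only two clauses on each input, we let it reach its four points through
two pairs, which it shares with other inputs.

\begin{framed}
\noindent\textbf{Key insight:} If the inputs have distinct four-point labels,
then at most one input is true exactly when the labels of the true inputs cover
at most four points.
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:amo}]
Let $s:=\ceil{\sqrt[6]{n}}+1$, $b:=\binom s2=\Theta(\sqrt[3]{n})$, and
$p:=\ceil{\sqrt{2n}/b}+1$. Take $p$ disjoint blocks of $s$ points. A \emph{pair}
is a set of two points in the same block, so there are $N:=ps=O(\sqrt[3]{n})$
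points and $m:=pb\le\sqrt{2n}+2b$ pairs. A \emph{label} is a union of two pairs
from different blocks. The number of labels is
$\binom p2b^2\ge((p-1)b)^2/2\ge n$, so we can give the inputs $x_i$ distinct
labels $S_i=e_i\cup f_i$. With a variable $y_e$ for each pair and $z_u$ for each
point, the encoding is
\[
 \bigwedge_{i\in[n]}(\ol{x_i}\lor y_{e_i})\land(\ol{x_i}\lor y_{f_i})
 \quad\land\quad
 \bigwedge_{\text{pairs }e}\ \bigwedge_{u\in e}(\ol{y_e}\lor z_u)
 \quad\land\quad \amf(z_1,\dots,z_N),
\]
where the last constraint is given by Fact~\ref{fact:seq}. It has $2n+2m+O(N)$
clauses and $m+O(N)$ auxiliary variables, as claimed.

For (P1), make true just the $y$ and $z$ variables implied by the true input, if
there is one. At most four points are then on, so the counter can be satisfied.

For (P2), propagation from $x_i$ derives $z_u$ for the four points $u\in S_i$,
and the counter then derives $\ol{z_u}$ for all $u\notin S_i$. Any other label
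$S_j$ contains such a point $u$, say in $e_j$. From $\ol{z_u}$ we derive
$\ol{y_{e_j}}$, and then $\ol{x_j}$.
\end{proof}

\subsection{A circuit for threshold-2}

Let $T_k$ be the function that is true when at least $k$ of its arguments are.
The same labels recover the monotone circuit for $T_2$ with
$2n+\sqrt{2n}+O(\sqrt[3]{n})$ gates from~\cite{kps}. Discard unused pairs and
points, leaving $m'\le m$ pairs. Compute each $y_e$ as the disjunction of the
inputs that imply it, using $2n-m'$ gates in all. Compute each $z_u$ as the
disjunction of the $y_e$ with $u\in e$, using at most $2m'$ gates. Then
$T_2(\vec x)=T_5(\vec z)$, and $T_5$ costs $O(N)$ gates by the recurrence
$T_j(z_1,\dots,z_i)=T_j(z_1,\dots,z_{i-1})\lor(T_{j-1}(z_1,\dots,z_{i-1})\land z_i)$.

\subsection{\texorpdfstring{A set-pairs lower bound for $\amo$}{A set-pairs lower bound}}

For $n\ge3$, an \emph{$n$-selector} is a CNF formula with distinguished literals
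$x_1,\dots,x_n$ such that each is true in some model and no model makes two of
them true. We always fix a model $\alpha_i$ in which $x_i$ is true. These models
show that no two of the $x_i$ are equal or complementary, so after renaming we
may treat the $x_i$ as variables and call them inputs. Selectors are thus the
generalized P-encodings of~\cite{kps}, and they include all encodings of $\amo$.
Let $P(n)$ be the least size of an $n$-selector.

Following~\cite{ksv}, call a selector \emph{regular} if its clauses containing a
negated input are exactly $\ol{x_i}\lor a$ for $i\in[n]$ and $a\in A_i$, where
each $A_i$ consists of two literals on auxiliary variables. The next two lemmas
are proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:reduce}
We have $P(3)\ge2$. For $n\ge4$, either $P(n)\ge P(n-1)+3$ or there is a regular
$n$-selector of size $P(n)$.
\end{lemma}

\begin{lemma}\label{lem:pairs}
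If a regular $n$-selector has size $2n+r$, then $n\le\binom{r+4}{2}$ and
$n\le2^{r+2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $r(n):=P(n)-2n$ and $g(n):=\max\{\sqrt{n+1}-2,\sqrt{2n}-7/2\}$. For each
$n\ge4$, either $r(n)\ge r(n-1)+1$, or $r=r(n)$ is nonnegative and obeys the
bounds of Lemma~\ref{lem:pairs}. Since $r(3)\ge-4$, it follows that $r(7)\ge0$.

We show $r(n)\ge g(n)$ for $n\ge8$ by induction. The first alternative suffices,
because $g(8)=1$ and $g(n)\le g(n-1)+1$. In the second,
$2n\le(r+4)(r+3)<(r+7/2)^2$, and it remains to check that $n+1\le(r+2)^2$. For
$r\ge2$ this follows from $n\le\binom{r+4}2$. For $r\le1$, the inequalities
$8\le n\le2^{r+2}$ force $r=1$ and $n=8$, and it holds with equality.
\end{proof}

As in~\cite{kps}, making $k-1$ inputs true turns an encoding of $\amk$ into an
encoding of $\amo$ on $n-k+1$ inputs, so the bound carries over to $\amk$.

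\section{\texorpdfstring{Grid Compression Encodings for $\amk$}{Grid Compression Encodings}}\label{sec-grid}

Grid compression~\cite{kps} lays the inputs out in $m$ columns, copies the
nonempty columns into $\ell$ \emph{slots}, and counts the true entries there. We
give one version of it, in which every column, empty or not, makes a choice.

\subsection{General framework}

Suppose that each column $j\in[m]$ has $t$ \emph{options}
$H_{j,1},\dots,H_{j,t}\subseteq[\ell]$. Once every column has chosen one of its
options, a slot is \emph{private} to $j$ if it lies in the option chosen by $j$
and in that of no other column. The options are \emph{$k$-separating} if, for
every set $J$ of at most $k$ columns, the $m$ choices can be made so that each
column in $J$ has a private slot.

\begin{lemma}\label{lem:grid}
Let $m\le n$ and $w\ge1$. Suppose that $m$ columns have $k$-separating options in
$[\ell]$, with $t$ options per column, each of size at most $w$. Then
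$\amk(x_1,\dots,x_n)$ has an encoding with $tn+O(n\ell/m+tmw)$ clauses and
$O(n\ell/m+tmw)$ auxiliary variables.
\end{lemma}

\begin{proof}
Rename the inputs as $x_{i,j}$ with $i\le\ceil{n/m}$ and $j\in[m]$. Let $o_{j,a}$
say that column $j$ chooses option $a$, let $L_{i,p}$ be entry $i$ of slot $p$,
and let $u_p$ say that slot $p$ is in use. Over all values of the indices, impose
\begin{gather}
 \bigvee_{a\in[t]}o_{j,a},\qquad
 \ol{x_{i,j}}\lor\ol{o_{j,a}}\lor\bigvee_{p\in H_{j,a}}L_{i,p},\label{eq:copy}\\
 \ol{L_{i,p}}\lor u_p,\qquad
 \ol{u_p}\lor\amo(\{o_{j,a}\mid p\in H_{j,a}\}),\label{eq:private}
\end{gather}
together with one $\amk$ constraint on all the $L_{i,p}$. The cardinality
constraints come from Fact~\ref{fact:par}, and in~\eqref{eq:private} the literal
$\ol{u_p}$ is added to each clause of the $\amo$ encoding. The inputs occur in
$tn$ clauses, and everything else fits in the error term.

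In any model, \eqref{eq:copy} gives each true $x_{i,j}$ a true $o_{j,a}$ and a
true $L_{i,p}$ with $p\in H_{j,a}$. By~\eqref{eq:private}, $p$ determines $j$. So
distinct true inputs receive distinct true entries, and there are at most $k$ of
them.

Conversely, suppose that at most $k$ inputs are true. Set the $o_{j,a}$ according
to a choice that gives each column $j$ containing a true input a private slot
$p_j$. Make $L_{i,p_j}$ and $u_{p_j}$ true for each true $x_{i,j}$, and make all
other $L$ and $u$ variables false. Every constraint then holds.
\end{proof}

The next two lemmas supply the options. Their proofs are in
Appendix~\ref{app:grid}.

\subsection{Three options per column}

\begin{lemma}\label{lem:hall}
For all $k,m\ge1$, there are $k$-separating options for $m$ columns with
$\ell=\ceil{7\sqrt{km}}$, $t=3$, and $w=1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
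Apply Lemmas~\ref{lem:grid} and~\ref{lem:hall} with
$m:=\ceil{\sqrt[3]{kn^2}}\le n$. The error term is
$O(n\sqrt{k/m}+m)=O(\sqrt[3]{kn^2})$.
\end{proof}

The encoding of~\cite{kps} spends another $n$ clauses on marking the nonempty
columns. Here an empty column simply points to a slot that is not in use.

\subsection{Two options per column}

\begin{lemma}\label{lem:poly}
If $q\ge kd$ is a prime power and $m\le q^d$, where $d\ge1$ is an integer, then
there are $k$-separating options for $m$ columns with $\ell=q^2$, $t=2$, and
$w=q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $d:=\ceil{\log_kn}$ and let $q$ be a power of two with $kd\le q<2kd$. The
claimed error term has order $\sqrt{nq^3}$, so Fact~\ref{fact:par} suffices if
$q>n$. Otherwise, $m:=\ceil{\sqrt{nq}}\le n\le q^d$, and Lemmas~\ref{lem:grid}
and~\ref{lem:poly} give the error term $O(nq^2/m+mq)=O(\sqrt{nq^3})$.
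\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{thm:amo} uses the blocks only to make the labels
distinct, and a less elementary choice of pairs improves both error terms to
$O(n^{3/10})$. Let $q$ be the least prime with $q^5\ge m:=\ceil{\sqrt{2n}}+2q^3$;
by Bertrand's postulate, $q=O(n^{1/10})$. Let $B$ be the incidence graph of the
points and nonvertical lines of $\mathbb F_q^2$. It is $q$-regular on $2q^2$
vertices and has no $4$-cycle. Take $V(B)\times[q]$ as our $N=2q^3$ points, and
as our pairs take any $m$ of the $q^5$ two-point sets lying over edges of $B$. A
label is now a union of two pairs lying over disjoint edges. It determines its
two pairs, since two perfect matchings of the same four vertices form a
$4$-cycle. Each pair forms a label with at least $m-2q^3$ others, so there are at
least $m(m-2q^3)/2\ge n$ labels. The rest of the proof is unchanged.

Theorems~\ref{thm:amo} and~\ref{thm:lower} place the second-order term for $\amo$
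between $(1-o(1))\sqrt{2n}$ and $(2+o(1))\sqrt{2n}$, and it would be interesting
to close this factor of two. For $\amk$, it is natural to ask whether two
nonempty options per column in Lemma~\ref{lem:grid} can give $2n+o(n)$ clauses
for every $k=o(n)$.

\appendix

\section{The Sequential Counter}\label{app:counter}

\begin{proof}[Proof of Fact~\ref{fact:seq}]
Take variables $c_{i,j}$ for $0\le i\le N$ and $0\le j\le5$, the unit clauses
$c_{0,0}$ and $\ol{c_{N,5}}$, and all clauses
\[
 c_{i-1,j}\to c_{i,j},\qquad (c_{i-1,j}\land z_i)\to c_{i,j+1}
\]
whose indices are in range. If at most four $z_i$ are true, we get a model by
letting $c_{i,j}$ say that at least $j$ of $z_1,\dots,z_i$ are true. Now suppose
that $z_i$ is true for all $i$ in a four-element set $S$, and put
$a_i:=|S\cap[i]|$. Propagation derives every $c_{i,a_i}$ going forward from
$c_{0,0}$, and every $\ol{c_{i,a_i+1}}$ going backward from $\ol{c_{N,5}}$. For
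$i\notin S$ we have $a_{i-1}=a_i$, so the clause
$(c_{i-1,a_i}\land z_i)\to c_{i,a_i+1}$ yields $\ol{z_i}$. In particular, no model
has five true $z_i$.
\end{proof}

\section{\texorpdfstring{Proofs for the Lower Bound}{Proofs for the Lower Bound}}\label{app:lower}

\subsection{\texorpdfstring{Proof of Lemma~\ref{lem:reduce}}{Reduction to regular selectors}}

Versions of the first two steps below occur in~\cite{kps,ksv}. Shortening the
clauses at the start, rather than at the end, is what removes the case analysis.

\begin{proof}
Let $\varphi$ be an $n$-selector of minimum size, with $n\ge3$. It contains no
tautology.

\emph{Step 1: we may assume that every clause with a negated input has the form
$\ol{x_i}\lor a$, with $a$ true in $\alpha_i$.} Given a clause containing
$\ol{x_i}$, pick a literal $a$ in it that is true in $\alpha_i$, and delete all
its literals except $\ol{x_i}$ and $a$. Every $\alpha_j$ is still a model and no
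new model appears, so we still have a minimum selector. No literal gains an
occurrence. Note that $a$ is not a positive input literal.

\emph{Step 2: in any minimum selector, each $\ol{x_i}$ occurs at least twice.}
Suppose that $\ol{x_i}$ occurs at most once, and apply Step~1. For $j\ne i$,
making $x_i$ true in $\alpha_j$ must falsify a clause. Hence there is a clause
$\ol{x_i}\lor a$, and $a$ is false in every $\alpha_j$ with $j\ne i$. So $x_i$ and
$a$ agree in all of $\alpha_1,\dots,\alpha_n$. Substitute $a$ for $x_i$, both in
the formula and among the distinguished literals. The models of the result
correspond to those models of $\varphi$ in which $x_i$ and $a$ agree, so it is an
$n$-selector. But $\ol{x_i}\lor a$ has become a tautology and can be deleted,
against minimality. In particular, $P(3)\ge2$.

\emph{Step 3: if $n\ge4$ and $P(n)\le P(n-1)+2$, then $\varphi$ is regular.}
Setting $x_i$ to false removes the clauses containing $\ol{x_i}$ and leaves an
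$(n-1)$-selector. So $\ol{x_i}$ occurs exactly twice, and the remaining selector
has minimum size. If $\ol{x_i}\lor\ol{x_j}$ were a clause of $\varphi$, then
$\ol{x_j}$ would occur at most once in that selector, contrary to Step~2. Thus, in
each clause $\ol{x_i}\lor a$, the literal $a$ is auxiliary.
\end{proof}

\subsection{\texorpdfstring{Proof of Lemma~\ref{lem:pairs}}{Counting set pairs}}

The first bound comes from the set-pairs inequality of
Bollob\'as~\cite{bollobas}, in a case that goes back to Erd\H{o}s, Hajnal, and
Moon~\cite{ehm}. We include its permutation proof, as in~\cite{katona}.

\begin{proof}
Let $\psi$ consist of the $r$ clauses with no negated input. Form $D_i$ by adding
to $A_i$ one literal true in $\alpha_i$ from each clause of $\psi$. Then $D_i$ has
at most $r+2$ literals, all are true in $\alpha_i$, and none is a negated input.
We claim that
\begin{equation}\label{eq:clash}
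 \text{for $j\ne i$, the set $D_i$ contains the negation of a literal of $A_j$.}
\end{equation}
If not, change $\alpha_i$ by making $x_j$ and both literals of $A_j$ true; these
are compatible because they hold in $\alpha_j$. All of $D_i$ stays true. Hence
$\psi$ is satisfied, as are the clauses containing $\ol{x_i}$ or $\ol{x_j}$. The
remaining clauses are satisfied because the other inputs stay false. This is a
model with two true inputs, a contradiction.

Let $B_i:=\{\ol a\mid a\in D_i\}$. Then $A_i\cap B_i=\emptyset$, whereas
$A_j\cap B_i\ne\emptyset$ for $j\ne i$ by~\eqref{eq:clash}. Order all literals
uniformly at random. The event that all of $A_i$ precedes all of $B_i$ has
probability $1/\binom{|B_i|+2}{2}\ge1/\binom{r+4}2$. No two of these events occur
together, since a literal of $A_i\cap B_j$ would come both before and after a
literal of $A_j\cap B_i$. Therefore $n\le\binom{r+4}2$.

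Likewise, a uniformly random assignment makes all of $D_i$ true with probability
at least $2^{-(r+2)}$. These events are disjoint by~\eqref{eq:clash}, so
$n\le2^{r+2}$.
\end{proof}

\section{\texorpdfstring{Proofs for Section~\ref{sec-grid}}{Proofs for Grid Compression}}\label{app:grid}

Random triples and Hall's theorem are used as in~\cite{kps}. The extra step is to
enlarge $J$ before matching it, a device known from bit-probe membership
schemes~\cite{af,gr}.

\begin{proof}[Proof of Lemma~\ref{lem:hall}]
Draw three independent uniform slots for each column $j$. Let $T_j$ be the set of
slots drawn, and let the options of $j$ be the three singletons. The probability
that, for some $1\le u\le\min(3k,\ell)$, a set of $u$ slots contains $T_j$ for
$u+1$ different columns is at most
\[
 \sum_u\binom{\ell}{u}\binom{m}{u+1}\Bigl(\frac u\ell\Bigr)^{3(u+1)}
 \le\sum_u\Bigl(\frac{\mathrm e\ell}{u}\cdot\frac{\mathrm em}{u}\cdot
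      \frac{u^3}{\ell^3}\Bigr)^{u+1}
 \le\sum_{u\ge1}\Bigl(\frac{3\mathrm e^2}{49}\Bigr)^{u+1}<1.
\]
Fix an outcome in which this does not happen. Given a set $J$ of at most $k$
columns, let $U:=\bigcup_{j\in J}T_j$ and
$J^*:=\{j\mid T_j\subseteq U\}\supseteq J$. Since $|U|\le3k$, every
$F\subseteq J^*$ satisfies $|F|\le|\bigcup_{j\in F}T_j|$. By Hall's
theorem~\cite{hall}, the columns $j\in J^*$ can choose distinct slots from their
sets $T_j$. Every other column can choose a slot outside $U$. Each column in $J$
then has a private slot.
\end{proof}

The last lemma is the polynomial construction of Kautz and Singleton~\cite{ks},
which plays the same role in~\cite{kps}.

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Identify the slots with $\mathbb F_q^2$, and give the columns distinct polynomials
over $\mathbb F_q$ of degree less than $d$. The two options of a column are the
empty set and the graph of its polynomial. Let the columns in $J$ choose their
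graphs and all others choose the empty set. Two graphs share at most $d-1$ slots,
so at most $(k-1)(d-1)<q$ slots of a chosen graph fail to be private.
\end{proof}

\end{document}
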